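\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RS}{\mathcal{S}}
\newcommand{\RW}{\mathcal{W}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\cc}{\m{cc}}
\newcommand{\com}{\m{com}}
\newcommand{\hv}{\mathbf{h}}
\newcommand{\judge}[2]{{\vdash}\,#1\colon #2}
\newcommand{\edge}[1]{\xrightarrow{#1}}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}

\title{Optimal Dependency Graph Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
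\maketitle

\begin{abstract}
The dependency graph decomposition of Avanzini and Moser cuts a dependency pair
problem into an upper and a lower part and multiplies their complexity bounds.
We generalise this processor to any finite family of \emph{slices}, sub-problems that
retain chosen sets of calls from each rule. No side condition is needed, and slices may
cut through cycles. For every dependency graph and all polynomial bounds on the
slices, we determine the optimal degree that can be inferred for the whole problem.
It is the value of a linear program over cones of entropy vectors, and may be irrational.
For premises of positive degree our bound is optimal up to a polylogarithmic factor.
For linear recursion it is optimal up to a constant factor.
\end{abstract}

\section{Introduction}

Automated runtime complexity analysis of term rewrite systems relies on splitting a problem
into simpler ones. Weak dependency pairs~\cite{HM08} and dependency tuples~\cite{NEG13}
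expose the call structure of a system, and relative rewriting allows rules to be counted
separately~\cite{ZK14}. Avanzini and Moser~\cite{AM13,AM16} united these techniques in one
framework and added \emph{dependency graph decomposition}. This processor separates a set of
dependency pairs that is closed under successors, and entered only through strict pairs,
from the rest. From bounds $f$ and $g$ on two sub-problems it infers the bound $f\cdot g$.

Later work has transferred modular analysis to constrained rewriting~\cite{WM20} and to
recursive integer programs~\cite{LG25}. In such settings, bounds like $n\log n$ or $n^{\log 3}$
can be derived from size bounds and recurrences~\cite{WM20}, or from non-polynomial ranking
functions~\cite{CFG17}. To our knowledge, it has not been determined what follows from the
complexities of sub-problems and the dependency graph alone. We answer this question for a
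class of sub-problems, called \emph{slices}, that includes those of dependency graph
decomposition. Our contributions are these.

\begin{enumerate}
\item Given a dependency graph and slices with bounds $O(n^{d_1}),\dots,O(n^{d_m})$ of positive
  rational degrees, we define a number $\delta\in[0,\infty]$. If $\delta$ is finite, the whole
  problem has complexity $O(n^\delta\log^\kappa n)$ for an explicit $\kappa$
  (Theorem~\ref{t:sound}).
\item As a special case we obtain the bound $\prod_j f_j^{\lambda_j}$ for every fractional
  cover of the graph by unions of strongly connected components (Theorem~\ref{t:frac}).
  The theorem of Avanzini and Moser is an instance with two sets of weight one.
\item The degree $\delta$ is optimal for \emph{every} graph and family of slices. Some problem
  with exactly this graph satisfies the premises and has complexity $n^\delta$ up to a
  polylogarithmic factor, or at least $2^{n^{\Omega(1)}}$ if $\delta=\infty$. For linear
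  recursion we match the bound up to a constant factor, also for non-polynomial premises
  (Theorem~\ref{t:opt}). In general the logarithmic factors cannot be dropped on either side:
  the best bound can be $n\log n$, or $n^2/\log\log n$.
\item The number $\delta$ is computable (Theorem~\ref{t:comp}), and a variant of it gives the
  optimal degree when some premises are constant bounds (Theorem~\ref{t:zero}).
\end{enumerate}

Several of our tools come from other fields. Counting by entropy and fractional covers goes
back to Shearer's lemma~\cite{CGFS86}. The size bounds for database joins of Atserias, Grohe and
Marx~\cite{AGM13}, and their extension to acyclic degree constraints~\cite{N18}, are the model for
Theorem~\ref{t:frac} and for matching a bound by a linear program. We also use the entropy of a
convex corner~\cite{CKLMS90} and Strahler numbers~\cite{ELS14}. The pumping patterns of our
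lower bounds are related to those for the ambiguity of automata~\cite{WS91,GLN26}.

Section~\ref{s:prel} fixes notation. Slices are introduced in Section~\ref{s:slices} and the
bound in Section~\ref{s:bound}. We prove soundness in Section~\ref{s:proc} and optimality in
Section~\ref{s:opt}.

\section{Preliminaries}\label{s:prel}

We write $[k]=\{1,\dots,k\}$. Logarithms are binary, and $H$ is Shannon entropy.
We use the chain rule and \emph{Gibbs' inequality}
$H(p)+\sum_i p_i\log g_i\le\log\sum_i g_i$, for a distribution $p$ and weights $g_i\ge0$.

Our notions from rewriting are those of~\cite{AM13}. A \emph{dependency pair} (\emph{DP}) $\rho$ of
\emph{arity} $k_\rho$ is a rule $l^\sharp\to\com(r_1^\sharp,\dots,r_{k_\rho}^\sharp)$.
Here $\sharp$ marks a defined root symbol, $\com(t)=t$, and otherwise $\com$ is a fresh
compound symbol. A \emph{DP problem}
\[
 \PP=\langle \RS^\sharp\cup\RS\,/\,\RW^\sharp\cup\RW,\ \mathcal Q,\ \mathcal T^\sharp\rangle
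\]
has disjoint finite sets of \emph{strict} rules $\RS^\sharp\cup\RS$ and \emph{weak} rules
$\RW^\sharp\cup\RW$, of which $\RS^\sharp\cup\RW^\sharp$ are the DPs. Its starting terms
$\mathcal T^\sharp$ form a set of marked basic terms. As usual, left-hand sides have defined
roots, marked in the case of DPs. A step is allowed if the arguments of the redex are
$\mathcal Q$-normal forms. By $\cc_\PP(n)$ we denote the supremum of the number of strict steps in
derivations from starting terms of size at most $n$. The judgement $\judge{\PP}{f}$ is
\emph{valid} if $\cc_\PP$ is finite everywhere and in $O(f)$. An inference, or
\emph{processor}, is \emph{sound} if it preserves validity. Bounding functions are understood
to take values at least $1$.

In a \emph{derivation tree}, a node labelled $t$ is a leaf, or it records a step
$t\to\com(t_1,\dots,t_k)$ and has children labelled $t_1,\dots,t_k$. Steps with
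$\RS\cup\RW$ have one child. The supremum of the number of strict steps is the same over
derivations from $t$ and over finite derivation trees of $t$~\cite[Section~5]{AM13}.

The \emph{dependency graph} has an edge $\rho\edge{i}\rho'$ if an instance of the $i$-th component
$r_i^\sharp$ of $\rho$ rewrites with $\RS\cup\RW$ to an instance of the left-hand side of $\rho'$.
We fix a labelled graph $\GG$ on the DPs that contains the dependency graph. The arities,
the set of strict DPs, and whether $\RS$ is empty count as part of $\GG$.
Argument $i$ of $\rho$ is \emph{recursive} if some edge $\rho\edge{i}\rho'$ lies on a cycle.
We call $\GG$ \emph{linear} (\emph{binary}) if every DP has at most one (two) recursive arguments.

Let $\m{sep}$ replace each DP by the rules $l^\sharp\to r_i^\sharp$, $i\in[k_\rho]$.
The result that we improve is the following.

\begin{theorem}[Dependency Graph Decomposition~\cite{AM13,AM16}]\label{t:am}
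Partition the DPs into an upper part $\RS^\sharp_\uparrow\cup\RW^\sharp_\uparrow$ and a lower part
$\RS^\sharp_\downarrow\cup\RW^\sharp_\downarrow$. Suppose that the lower part is closed under
successors, and that every edge entering it starts in $\RS^\sharp_\uparrow$. Then
$\judge{\PP}{f\cdot g}$ follows from
\begin{gather*}
 \judge{\langle\RS^\sharp_\uparrow\cup\RS\,/\,\RW^\sharp_\uparrow\cup\RW,\mathcal Q,\mathcal T^\sharp\rangle}{f}
 \quad\text{and}\\
 \judge{\langle\RS^\sharp_\downarrow\cup\RS\,/\,\RW^\sharp_\downarrow\cup
 \m{sep}(\RS^\sharp_\uparrow\cup\RW^\sharp_\uparrow)\cup\RW,\mathcal Q,\mathcal T^\sharp\rangle}{g}.
\end{gather*}
\end{theorem}

\section{Slices of Dependency Pair Problems}\label{s:slices}

Theorem~\ref{t:am} keeps a DP whole, separates it into single calls, or deletes it.
We allow all intermediate choices. An additional argument $0$ stands for the cost of the step itself.

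\begin{definition}[Slice]
A \emph{slice} $F$ assigns to each DP $\rho$ a family $F(\rho)$ of subsets of
$\{0\}\cup[k_\rho]$, and declares $\RS$ to be strict or weak. The problem $\PP|F$ arises from
$\PP$ by placing $\RS$ as declared and replacing each $\rho$ by the rules
\[
 l^\sharp\to\com\bigl(r_i^\sharp : i\in I\setminus\{0\}\bigr)\qquad(I\in F(\rho)).
\]
The strict ones among these rules are those obtained from a set containing $0$.
\end{definition}

Both premises of Theorem~\ref{t:am} are slices. So are the sub-problems obtained by deleting DPs,
or by moving DPs between the strict and the weak component.

\begin{example}\label{e:run}
Let $\RW$ consist of $\m h(0)\to0$, $\m h(\m s(0))\to0$ and
$\m h(\m s(\m s(x)))\to\m s(\m h(x))$, and consider the strict DPs
\begin{align*}
 \rho_1\colon\ \m m^\sharp(\m s(x))&\to\com(\m m^\sharp(\m h(x)),\m m^\sharp(\m h(x)),\m g^\sharp(x)),
 &\rho_2\colon\ \m g^\sharp(\m s(x))&\to\m g^\sharp(x),\\
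 \rho_3\colon\ \m m^\sharp(\m s(x))&\to\com(\m m^\sharp(\m h(x)),\m m^\sharp(\m h(x)),\m m^\sharp(\m h(x))).
\end{align*}
We use innermost rewriting from the terms $\m m^\sharp(\m s^n(0))$. The problem $\PP_{\m M}$ with
DPs $\rho_1,\rho_2$ has the recursion of mergesort and complexity $\Theta(n\log n)$.
The problem $\PP_{\m K}$ with the DP $\rho_3$ has the recursion of Karatsuba multiplication and
complexity $\Theta(n^{\log3})$. Theorem~\ref{t:am} gives $n^2$ for the first and cannot split the second.

Put $F(\rho_1)=F(\rho_3)=\{\{0,1,2\},\{0,1,3\},\{0,2,3\}\}$ and $F(\rho_2)=\{\{0,1\}\}$, so that
any two calls out of three are kept. Interpret $0,\m s,\m h,\m m^\sharp,\m g^\sharp$ over the
non-negative rationals as $0$, $x+1$, $x/2$, $2x$, $x$, and compound symbols as sums.
In both sliced problems no step increases the interpretation, and strict steps decrease it by at
least $1$. Hence both have linear complexity.
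\end{example}

To compare slices, we erase the terms from derivation trees. If $\RS\ne\varnothing$, we first
extend $\GG$ by a strict \emph{auxiliary symbol} $\langle\rho,i\rangle$ of arity one for each DP
$\rho$ and $i\in[k_\rho]$. It has the edges $\rho\edge{i}\langle\rho,i\rangle\edge{1}\langle\rho,i\rangle$,
and $\langle\rho,i\rangle\edge{1}\rho'$ whenever $\rho\edge{i}\rho'$ in $\GG$.
A \emph{$\GG$-tree} $T$ is a finite prefix-closed set of words over the positive integers,
labelled by symbols, such that the root is a DP and $T(v)\edge{i}T(vi)$ for all nodes $vi$.
Thus children may be missing. We write $|T|$ for the number of nodes with a strict symbol.

The \emph{skeleton} of a finite derivation tree of a starting term is the $\GG$-tree of its steps,
with $\RW$-steps contracted. An $\RS$-step is labelled $\langle\rho,i\rangle$ if it occurs in the
$i$-th argument of the nearest DP $\rho$ above it. There is such a DP, because starting terms are
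normal forms of $\RS\cup\RW$.

\begin{definition}[Selection]
Let $F$ be a slice. The \emph{admissible} sets at a DP $\rho$ are $\varnothing$ and the subsets of
members of $F(\rho)$. At an auxiliary symbol they are the subsets of $\{0,1\}$ if $\RS$ is
declared strict, and the subsets of $\{1\}$ otherwise.

A \emph{selection} in $T$ chooses an admissible set $I_v$ at every node $v$. The root is
\emph{reached}, and $vi$ is reached if $v$ is reached and $i\in I_v$. A reached node $v$ is
\emph{counted} if $0\in I_v$. Let $N_F(T)$ be the largest number of nodes counted by a selection.
\end{definition}

\begin{lemma}\label{l:skel}
We have $\cc_\PP(n)=\sup_T|T|$ and $\cc_{\PP|F}(n)=\sup_T N_F(T)$, where $T$ ranges over the
skeletons of $\PP$-derivation trees of starting terms of size at most $n$.
\end{lemma}
\begin{proof}
The first equation is the characterisation by derivation trees. For the second, take a derivation
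tree of $\PP|F$ and restore the omitted calls as leaves. This gives a $\PP$-derivation tree.
The sets that produced the applied rules form a selection in its skeleton that counts all strict
steps of the given tree. Conversely, take a selection in a skeleton. At each reached DP $\rho$ with
$I_v\ne\varnothing$, apply the rule of a member of $F(\rho)$ containing $I_v$, and continue only in
the arguments from $I_v$. This gives a derivation tree of $\PP|F$ with a strict step for each counted node.
\end{proof}

\section{The Decomposition Bound}\label{s:bound}

We fix slices $F_1,\dots,F_m$, write $N_j$ for $N_{F_j}$, and speak of $j$-admissible sets and
$j$-selections. The following graph records the slices $L$ that can reach a node, and those
$A\subseteq L$ that still have something to count there or below.

\begin{definition}[State Graph]
A \emph{state} is a triple $(\alpha,L,A)$ of a symbol $\alpha$ and sets
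$A\subseteq L\subseteq[m]$, where $A$ contains every $j\in L$ for which $\{0\}$ is $j$-admissible
at $\alpha$. It is \emph{initial} if $\alpha$ is a DP and $L=[m]$. The graph $\Gamma$ consists of the
states and a sink $\bullet$. It has an edge $(\alpha,L,A)\edge{i}(\alpha',L',A')$ if
\[
 \alpha\edge{i}\alpha',\qquad L'=\{j\in L:\{i\}\text{ is $j$-admissible at }\alpha\},\qquad A'\subseteq A,
\]
and an edge $(\alpha,L,A)\edge{0}\bullet$ if $\alpha$ is strict.
\end{definition}

Admissibility at a state refers to its symbol. By a \emph{component} we mean a strongly connected
component, possibly trivial. The sets $L$ and $A$ are constant on each component of $\Gamma$.
Let $\In(q)$ be the set of \emph{inner arguments} of the state $q$, that is, the labels of edges
from $q$ into its own component. For $j\in A$, each singleton in $\In(q)$ is $j$-admissible.
For a probability distribution $p$ on $\In(q)$ and $j\in A$, define
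\begin{equation}\label{eq:Hj}
 H_j(q,p)=\min\Bigl\{\sum_i p_i\log\frac1{x_i}\ :\ x\ge0,\
 \sum_{i\in I}x_i\le1\text{ for all $j$-admissible }I\subseteq\In(q)\Bigr\}.
\end{equation}
This is the entropy of $p$ with respect to a convex corner~\cite{CKLMS90}. Put $H_j(q,p)=0$ for
$j\notin A$. For a component $\CC$, let $\cone(\CC)$ consist of all finite non-negative combinations,
including $0$, of the vectors
\[
 \hv(q,p)=\bigl(H(p),H_1(q,p),\dots,H_m(q,p)\bigr)\qquad(q\in\CC).
\]
Their coordinates are indexed by $0,\dots,m$.

Taking $x=p$ shows $0\le H_j(q,p)\le H(p)$. Let $j\in A$. If $\In(q)$ is $j$-admissible, then
$H_j(q,p)=H(p)$ by Gibbs' inequality. Also, $H_j(q,p)=0$ holds exactly if no two elements of the support
of $p$ form a $j$-admissible set. The uniform distribution $\pi_{ab}$ on two inner arguments
$a\neq b$ is called a \emph{pair}. Here $H_j(q,\pi_{ab})$ is $1$ if $\{a,b\}$ is $j$-admissible, and
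$0$ otherwise.

\begin{definition}[Route, Decomposition Bound]
A \emph{route} is a walk in $\Gamma$ from an initial state to $\bullet$, with optional loops as
follows. Let $\CC_1,\dots,\CC_s$ be the components it visits before $\bullet$, called its \emph{layers}.
Let $A_c$ be the set $A$ of layer $c$, with $A_{s+1}=\varnothing$, and let $q_c\edge{a_c}q_c'$ be the
\emph{exit edge} by which the walk leaves $\CC_c$. Layer $c$ may carry a \emph{loop}: a closed walk at
$q_c$ whose first edge has a label $b_c\ne a_c$. In that case put
\begin{align*}
 V_c&=\{j:\{a_c,b_c\}\text{ is $j$-admissible at }q_c\},\\
 Z_c&=\{j:\{0,i\}\text{ is $j$-admissible at $q$ for some edge $q\edge{i}q'$ of the loop}\}.
\end{align*}
Without a loop, put $V_c=Z_c=\varnothing$.

Let $z\in\mathbb R_{\ge0}^m$. A \emph{solution for $z$} consists of a route, vectors
$w_c\in\cone(\CC_c)$ and numbers $y_c\ge0$, with $y_c=0$ in layers without a loop, such that
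\begin{equation}\label{eq:lp}
 \sum_{c'\le c}w_{c',j}+\sum_{c'<c}[j\in V_{c'}]\,y_{c'}+[j\in Z_c]\,y_c\ \le\ z_j
 \qquad(c\in[s],\ j\in A_c).
\end{equation}
A bracketed condition denotes $1$ if it holds and $0$ otherwise. The \emph{value} of the solution is
$\sum_c(w_{c,0}+y_c)$. The \emph{decomposition bound} $\Lambda(z)$ is the supremum of these values.
\end{definition}

Informally, the recursion in layer $c$ splits into $2^{w_{c,0}}$ branches, and each of them runs
the loop $2^{y_c}$ times and takes the exit in every round. We assume that a route exists, as otherwise
$\cc_\PP=0$. Only finitely many different systems~\eqref{eq:lp} arise. The function $\Lambda$ is
monotone, and $\Lambda(tz)=t\Lambda(z)$ for $t>0$.

The next notion tells us which layers can cost a logarithmic factor.

\begin{definition}[Plain Layer]
A slice $j\in A_c$ is \emph{thin} in layer $c$ if no $j$-admissible set at a state of $\CC_c$
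contains two inner arguments. It is \emph{extensible} in layer $c$ if, for every $q\in\CC_c$ and every
$j$-admissible $I\subseteq\In(q)$,
\begin{enumerate}
\item $I\cup\{0\}$ is $j$-admissible if $\{0\}$ is, and
\item $I\cup\{a_c\}$ is $j$-admissible if $q=q_c$ and $j\in A_{c+1}$.
\end{enumerate}
The layer is \emph{plain} if every $j\in A_c$ is thin or extensible. Let $\kappa$ be the largest
number of non-plain layers of a route.
\end{definition}

Inner arguments of DPs are recursive. For linear $\GG$, therefore, all cones are $\{0\}$ and $\kappa=0$.

\begin{example}[Example~\ref{e:run} continued]\label{e:run2}
Here $m=1$, and $L=A=\{1\}$ in all reachable states. In $\PP_{\m M}$ the inner arguments $\{1,2\}$ of
$\rho_1$ form an admissible set. For the route through $\rho_1$ and $\rho_2$ with both loops,
\eqref{eq:lp} amounts to $w_{1,0}+y_1+y_2\le z$. The other routes give no more, so $\Lambda(z)=z$.
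Since $\{1,2,3\}$ is not admissible, $\kappa=1$.

In $\PP_{\m K}$ the slice is extensible, so $\kappa=0$, and the constraint is $w_{1,1}+y_1\le z$.
The polytope in~\eqref{eq:Hj} has as vertices $0$, the unit vectors and $(\frac12,\frac12,\frac12)$.
By convexity, $\sum_i x_i^{\log3}\le1$ on it. Gibbs' inequality yields $H(p)\le\log3\cdot H_1(q,p)$,
with equality for uniform $p$. Thus $\Lambda(z)=z\log3$.
\end{example}

\section{Decomposition Processors}\label{s:proc}

We label each node $v$ of a $\GG$-tree $T$ with a state $q(v)=(T(v),L(v),A(v))$.
Here $L(v)$ is the set of all $j$ for which some $j$-selection reaches $v$. Further,
$A(v)=\{j\in L(v):N_j(v)>0\}$, where $N_j(v)$ is the value of $N_j$ on the subtree at $v$.
If $j\in L(vi)$ then $N_j(v)\ge N_j(vi)$, so $q(v)\edge{i}q(vi)$ is an edge of $\Gamma$.
A \emph{block} is a maximal connected set of nodes whose states lie in one component.
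For a set $Y$ of leaves of a block, let $I_v(Y)$ be the set of arguments that lead from $v$ towards
members of $Y$. We call $Y$ \emph{$j$-selectable} if $I_v(Y)$ is $j$-admissible at all nodes $v$ of the block.

\begin{lemma}\label{l:block}
Let $\nu$ be a distribution on the leaves of a block with component $\CC$ and set $A$.
There is $w\in\cone(\CC)$ with $w_0=H(\nu)$ and the following property. For every $j\in A$ and every
positive function $g$ on the support of $\nu$, some $j$-selectable subset $Y$ of the support satisfies
\[
 \log\sum_{\ell\in Y}g(\ell)\ \ge\ w_j+\E_\nu\log g .
\]
\end{lemma}
\begin{proof}
Let $\nu(v)$ be the mass of the leaves below $v$, and discard the nodes of mass zero. At a non-leaf $v$
put $p_v(i)=\nu(vi)/\nu(v)$, and let $w=\sum_v\nu(v)\,\hv(q(v),p_v)$. The chain rule gives $w_0=H(\nu)$.

Define $M=g$ on leaves and $M(v)=\max_I\sum_{i\in I}M(vi)$ elsewhere. Here $I$ ranges over the
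$j$-admissible sets of inner arguments, and children that are absent from the block contribute $0$.
At the root, $M$ equals $\sum_{\ell\in Y}g(\ell)$ for a $j$-selectable $Y$. The vector
$x_i=M(vi)/M(v)$ is feasible in~\eqref{eq:Hj}. Hence
\[
 \log M(v)\ge H_j(q(v),p_v)+\sum_i p_v(i)\log M(vi).
\]
Multiply by $\nu(v)$ and sum over all non-leaves $v$. The sum telescopes to the claim.
\end{proof}

The main step is to extract a solution from an arbitrary tree.

\begin{lemma}\label{l:upper}
There is a constant $C$, depending only on $\GG$ and the slices, such that for all $z\geq 0$ every
$\GG$-tree $T$ with $N_j(T)\le2^{z_j}$ for $j\in[m]$ satisfies
\[
 |T|\le C\cdot2^{\Lambda(z)}\,(1+\Lambda(z))^\kappa .
\]
\end{lemma}
\begin{proof}
Let $N=|T|\ge1$. Deleting subtrees without strict nodes does not increase any $N_j$, so we may assume
that $T$ has at most $N$ leaves. The leaves of a block are pairwise incomparable, so each block has at most
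$N$ leaves as well.

\emph{Spines.} The \emph{rank} of a node is its Strahler number within its block. A leaf of the block has
rank $0$. Any other node has the largest rank among its children in the block, increased by one if that
rank occurs at least twice. A node of rank $k$ has at least $2^k$ leaves below it, so ranks are at most
$\log N$. Join each non-leaf to one child of largest rank. This partitions the block into paths, called
\emph{spines}, each ending in a leaf of the block. A node has at most one child of its own rank.
Consequently, \emph{comparable nodes of a block that have equal rank lie on the same spine}.

\emph{Types.} Let $u$ be a strict node. The states on the path to $u$, followed by $\bullet$, form a walk
in $\Gamma$. Let $e_c$ and $v_c$ be the first and last node of the path in layer $c$, and let $\ell_c$ be
the end of the spine through $v_c$. Look for the first node $v_c^+$ after $v_c$ on this spine that has
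state $q_c$ and, if layer $c$ is not plain, the same rank as $v_c$. If it exists, take the part of the
spine from $v_c$ to $v_c^+$ as the loop of layer $c$. Its first label differs from $a_c$, since either
$a_c=0$ or the child $v_ca_c$ lies outside the block. Otherwise the layer has no loop.

The \emph{type} of $u$ lists, for each layer, the exit edge, whether there is a loop, the sets $V_c$ and
$Z_c$, and, if the layer is not plain, the rank of $v_c$. There are $O((1+\log N)^\kappa)$ types, and the
type determines the system~\eqref{eq:lp}. Let $U$ be the set of all strict nodes of one type. We will show
\begin{equation}\label{eq:U}
 \log|U|\le\Lambda(z).
\end{equation}
Then $N=O((1+\log N)^\kappa2^{\Lambda(z)})$. As $(1+\log N)^\kappa=O(\sqrt N)$, it follows that
$\log N\le2\Lambda(z)+O(1)$, and substituting this back proves the lemma.

\emph{The solution.} Choose $u\in U$ uniformly at random. In the sequence
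$e_1,\ell_1,v_1,e_2,\dots,\ell_s,v_s=u$, each random variable determines all earlier ones. Moreover, $e_1$
is constant and $v_c$ determines $e_{c+1}=v_ca_c$. Thus
\[
 \log|U|=\sum_c\bigl(H(\ell_c\mid e_c)+H(v_c\mid\ell_c)\bigr).
\]
Apply Lemma~\ref{l:block} to the distribution of $\ell_c$ given each value of $e_c$, and let $w_c$ be the
expectation of the resulting vector. Then $w_c\in\cone(\CC_c)$ and $w_{c,0}=H(\ell_c\mid e_c)$. Put
$y_c=H(v_c\mid\ell_c)$. The value of $(w,y)$ is $\log|U|$, and it remains to check that it is a solution.

Fix $c$, and let $X(\ell)$ be the set of possible values of $v_c$ given $\ell_c=\ell$. Without a loop,
$X(\ell)$ is a singleton, so $y_c=0$ as required. The \emph{segment} of $v\in X(\ell)$ is the part of the
spine from $v$ up to, but excluding, $v^+$; without a loop it is $\{v\}$. Distinct segments are disjoint.

Fix $j\in A_c$, a value $e$ of $e_c$, and a $j$-selectable set $Y$ of possible values of $\ell_c$ given $e$.
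We claim that $j$ is extensible or that the following holds.
\begin{itemize}
\item[$(*)$] If $\ell\in Y$ and $x$ lies in the segment of some $v\in X(\ell)$, then $\ell$ is the only
 member of $Y$ at or below $x$.
\end{itemize}
If $j$ is thin, then $|Y|\le1$ and $(*)$ is clear. This settles plain layers. In a non-plain layer, let
$\ell'\in Y$ be at or below $x$ and pick $v'\in X(\ell')$. The nodes $x$ and $v'$ are comparable, and both
have the rank recorded in the type. So they lie on one spine, and $\ell'=\ell$. This proves the claim.
Under $(*)$, the set $I_x(Y)$ contains only the argument along the spine, or is empty if $x=\ell$.

We now modify the selection $(I_v(Y))_v$ below $e$ to obtain
\begin{equation}\label{eq:g}
 N_j(e)\ge\sum_{\ell\in Y}g(\ell)
\end{equation}
for four choices of $g$.
\begin{enumerate}
\item[(a)] $g(\ell)=1$. All $\ell\in Y$ are reached, and $N_j(\ell)\ge1$ since $j\in A_c$.
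\item[(b)] $g(\ell)=|X(\ell)|$, provided $j\in Z_c$. Every segment contains a node $x$ at which
 $\{0,i\}$ is $j$-admissible, for $i$ the argument along the spine. Add $0$ to $I_x(Y)$ for one such node in
 the segment of each $v\in X(\ell)$, $\ell\in Y$. The new sets are admissible by extensibility or by $(*)$.
\item[(c)] $g(\ell)=\max_{v\in X(\ell)}N_j(va_c)$, provided $j\in A_{c+1}$. For each $\ell\in Y$ take a
 maximising $v$. If $j$ is extensible, add $a_c$ to $I_v(Y)$. Otherwise replace $I_v(Y)$ by $\{a_c\}$, which
 is admissible as $j\in A_{c+1}$. By $(*)$, the nodes chosen for the other members of $Y$ are still reached.
\item[(d)] $g(\ell)=\sum_{v\in X(\ell)}N_j(va_c)$, provided $j\in A_{c+1}\cap V_c$. Add $a_c$ to
 $I_v(Y)$ for all $v\in X(\ell)$, $\ell\in Y$. This is admissible by extensibility, or by $(*)$ and $j\in V_c$.
\end{enumerate}
In (a), (c) and (d) the reached nodes $\ell$, respectively $va_c$, are pairwise incomparable, and we continue
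with an optimal selection in each of their subtrees.

By Gibbs' inequality, $\E\log g(\ell_c)$ is at least $y_c$ in case (b), and at least
$y_c+\E\log N_j(e_{c+1})$ in case (d). In case (c) it is at least $\E\log N_j(e_{c+1})$.
Combine~\eqref{eq:g} with Lemma~\ref{l:block} and average over $e$. This gives
\begin{align*}
 \E\log N_j(e_c)&\ge w_{c,j}+[j\in Z_c]\,y_c &&(j\in A_c),\\
 \E\log N_j(e_c)&\ge w_{c,j}+[j\in V_c]\,y_c+\E\log N_j(e_{c+1}) &&(j\in A_{c+1}).
\end{align*}
For $j\in A_c$, start from $z_j\ge\log N_j(e_1)$, apply the second inequality in layers $1,\dots,c-1$, and
apply the first in layer $c$. The result is~\eqref{eq:lp}, which proves~\eqref{eq:U}.
\end{proof}

For a vector $d$ of degrees we write $d_{\min}$ for its least entry.

\begin{theorem}[Slice Decomposition Processor]\label{t:sound}
Let $F_1,\dots,F_m$ be arbitrary slices. If all judgements $\judge{\PP|F_j}{f_j}$ are valid, then for some
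constant $C\geq1$ and all $n$,
\begin{equation}\label{eq:general}
 \cc_\PP(n)\le C\cdot2^{\Lambda(z)}(1+\Lambda(z))^\kappa,\qquad\text{where }z_j=\log(Cf_j(n)).
\end{equation}
In particular, if $d_1,\dots,d_m>0$ and $\delta=\Lambda(d)$ is finite, we obtain the sound inference
\[
 \frac{\judge{\PP|F_1}{n^{d_1}}\qquad\cdots\qquad\judge{\PP|F_m}{n^{d_m}}}
      {\judge{\PP}{n^\delta\log^\kappa n}}\;.
\]
\end{theorem}
\begin{proof}
The bound~\eqref{eq:general} follows from Lemmas~\ref{l:skel} and~\ref{l:upper}. For $f_j=n^{d_j}$,
monotonicity and homogeneity give $\Lambda(z)\le\delta\,(\log n+(\log C)/d_{\min})$.
\end{proof}

By Example~\ref{e:run2}, the processor derives the tight bounds $n\log n$ for $\PP_{\m M}$ and $n^{\log3}$
for $\PP_{\m K}$, each from a single linear interpretation.

We next give an instance that can be applied without constructing $\Gamma$. Let $K$ be a union of components
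of $\GG$. The slice $\PP[K]$ keeps each DP of $K$ whole. Such a DP is strict if it is strict in $\PP$ or has a
successor outside $K$. Every other DP from which $K$ is reachable is replaced by its $\m{sep}$-rules, which are
weak. The remaining DPs are deleted, and $\RS$ stays strict.

\begin{theorem}[Fractional Decomposition Processor]\label{t:frac}
Let $K_1,\dots,K_m$ be unions of components of $\GG$, and let $\lambda_1,\dots,\lambda_m\ge0$ satisfy
$\sum_{j:\rho\in K_j}\lambda_j\ge1$ for every DP $\rho$. Then we have the sound inference
\[
 \frac{\judge{\PP[K_1]}{f_1}\qquad\cdots\qquad\judge{\PP[K_m]}{f_m}}
      {\judge{\PP}{f_1^{\lambda_1}\cdots f_m^{\lambda_m}}}\;.
\]
\end{theorem}
\begin{proof}
Regard $\langle\rho,i\rangle$ as a member of $K_j$ if $\rho$ is. Each layer of a route then lies inside or outside
$K_j$. A slice $j\in A_c$ is extensible in the first case and thin in the second. So $\kappa=0$.

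Take a solution for $z$, and let $c$ be its last layer inside $K_j$, if there is one. Slice $j$ admits each edge
of the walk up to $q_c$, so $j$ belongs to the set $L$ of $q_c$. The symbol of $q_c$ is auxiliary, or a strict DP
with $a_c=0$, or a DP with a successor outside $K_j$. In each case $\{0\}$ is $j$-admissible. Hence $j\in A_c$, and
$j\in Z_c$ if layer $c$ has a loop. In every layer $c'\le c$ inside $K_j$ we have $w_{c',j}=w_{c',0}$. If $c'<c$
and this layer has a loop, then also $j\in V_{c'}$. Thus~\eqref{eq:lp} gives
\[
 \sum_{c'\text{ inside }K_j}(w_{c',0}+y_{c'})\le z_j .
\]
Multiplying by $\lambda_j$ and summing shows $\Lambda(z)\le\sum_j\lambda_jz_j$. Now apply~\eqref{eq:general}.
\end{proof}

To recover Theorem~\ref{t:am}, take the upper part as $K_1$, the lower part as $K_2$, and $\lambda_1=\lambda_2=1$.
Then $\PP[K_1]$ is the first premise there, and $\PP[K_2]$ is the second with some weak rules possibly omitted.

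\begin{example}\label{e:three}
Consider three nested loops: strict DPs $\alpha,\beta,\gamma$, where $\alpha$ calls $\alpha$ and $\beta$, $\beta$ calls
$\beta$ and $\gamma$, and $\gamma$ calls itself. Suppose that $\PP[K]$ has linear complexity for each two-element set $K$.
Integral weights give $n^2$, whereas the weights $(\frac12,\frac12,\frac12)$ give $n^{3/2}$. The solution
$y_1=y_2=y_3=\frac12$ shows that $\Lambda(1,1,1)=\frac32$.
\end{example}

\section{Optimality}\label{s:opt}

\subsection{Matching Problems}

We show that optimal solutions exist, turn solutions into trees, and turn trees into DP problems.

\begin{lemma}\label{l:limit}
Let $z^k\to z$, and suppose there are solutions for $z^k$ whose values tend to $D\in[0,\infty]$. If $D<\infty$,
there is a solution for $z$ of value $D$. If $D=\infty$, there is a solution for $0$ of value $1$.
\end{lemma}
\begin{proof}
Passing to a subsequence, assume that all solutions have the same route. If $D=\infty$, divide each solution by
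its value. Since $w_{c,j}\le w_{c,0}$, the solutions are now bounded, and a subsequence converges. It therefore
suffices to show that for each $w$ in the closure of $\cone(\CC)$ there is $w'\in\cone(\CC)$ with $w'_0=w_0$ and $w'\le w$.

Let $E_\CC\subseteq[0,1]^m$ consist of the points $(H_j(q,p)/H(p))_{j\in[m]}$ with $q\in\CC$ and $H(p)>0$. The
non-zero vectors of $\cone(\CC)$ are the positive multiples of $(1,x)$ with $x\in\conv E_\CC$. For bounded sets, closure
and convex hull commute. So it suffices to show that each limit of points of $E_\CC$ dominates a point of $\conv E_\CC$.
We may assume that these points come from one state $q$ and from distributions $p^k\to p$.

Suppose $H(p)>0$. For each $\eta>0$ we eventually have $p^k\ge(1-\eta)p$, and hence
$H_j(q,p^k)\ge(1-\eta)H_j(q,p)$. So the limit dominates the point given by $p$.

Otherwise $p$ is concentrated on one argument $b$. Consider a distribution $p'$ with $p'_b=1-\varepsilon$, where
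$0<\varepsilon\le\frac12$. For $j\in A$, let $\sigma_j$ be the mass of all $i\ne b$ for which $\{b,i\}$ is $j$-admissible;
for $j\notin A$ let $\sigma_j=0$. Feasible vectors in~\eqref{eq:Hj} satisfy $x_i\le1-x_b$ for these $i$. By Gibbs' inequality,
\[
 H_j(q,p')\ge\inf_{0<x<1}\Bigl(p'_b\log\frac1x+\sigma_j\log\frac1{1-x}\Bigr)\ge\sigma_j\log\frac{1-\varepsilon}{\varepsilon}.
\]
Also $H(p')\le\varepsilon\log(3|\In(q)|/\varepsilon)$, so that
\begin{equation}\label{eq:vertex}
 \frac{H_j(q,p')}{H(p')}\ \ge\
 \frac{\log((1-\varepsilon)/\varepsilon)}{\log(3|\In(q)|/\varepsilon)}\cdot
 \sum_{i\ne b}\frac{p'_i}{\varepsilon}\,H_j(q,\pi_{bi}).
\end{equation}
The first factor tends to $1$ as $\varepsilon\to0$. Hence the limit dominates a convex combination of points given by pairs.
\end{proof}

Thus $\Lambda$ is either infinite everywhere, or finite and attained everywhere.

\begin{lemma}\label{l:lower}
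Fix a solution for $z$ of value $D$. There are constants $C,k$ such that for every $\tau\ge1$ some $\GG$-tree $T$ with
at most $2^{C\tau}$ nodes satisfies
\[
 N_j(T)\le C\tau\,2^{\tau z_j}\quad(j\in[m]),\qquad |T|\ge2^{\tau D}/(C\tau^k).
\]
If all $w_c$ are zero, some $\GG$-tree with at most $C2^D$ nodes satisfies $N_j(T)\le C2^{z_j}$ and $|T|\ge2^D$, where
$C$ depends only on the route.
\end{lemma}
\begin{proof}
A \emph{piece} is a finite tree, labelled by states along edges of $\Gamma$, in which some leaves are \emph{holes}.
All holes have the same label. We use three kinds of pieces. For each kind we bound the number of holes that a
$j$-selection reaches, and the number of other nodes that it counts, where $j$ lies in the set $A$ of the root.

A \emph{connector} is a fixed path inside a component, with one hole at its end. It has $O(1)$ nodes.

A \emph{comb} of length $M$ for layer $c$ consists of $M$ nodes with state $q_c$, joined into a path by $M-1$ copies of
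the loop. Each of these nodes has a hole labelled $q'_c$ at argument $a_c$. If $j\notin V_c$, a selection that enters a hole
cannot continue along the path, so it reaches at most one hole. Likewise, if $j\notin Z_c$ it counts at most one node.
In any case it reaches at most $M$ holes and counts $O(M)$ nodes.

A \emph{fan} is built for a vector $t\,\hv(q,p)$. For each $i\in\In(q)$, fix a closed walk at $q$ that starts with label $i$.
Take the prefix tree of all words in which each letter $i$ occurs exactly $\lfloor\tau tp_i\rfloor$ times. Replace each letter
by its walk, and let the complete words be the holes. By Stirling's formula there are at least $2^{\tau tH(p)}$ holes, up to a
factor polynomial in $\tau$. Let $x$ attain the minimum in~\eqref{eq:Hj}, and give a word $i_1\cdots i_k$ the weight
$x_{i_1}\cdots x_{i_k}$. By induction on $k$, the words of length $k$ reached by a $j$-selection have total weight at most $1$.
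Each has weight at least $\prod_ix_i^{\tau tp_i}=2^{-\tau tH_j(q,p)}$. So the selection reaches at most $2^{\tau tH_j(q,p)}$ holes
and counts $O(\tau2^{\tau tH_j(q,p)})$ nodes.

Write each $w_c$ as a finite sum of vectors $t\,\hv(q,p)$. For $c=1,\dots,s$, list the fans of these vectors and then the comb
of length $\lceil2^{\tau y_c}\rceil$. Insert connectors so that the list starts in the initial state of the route and consecutive
pieces fit. Fill every hole of each piece with a copy of the next piece. The final holes are labelled $\bullet$ and hang from
distinct strict nodes. Delete them, and replace states by their symbols. The resulting $\GG$-tree $T$ has the claimed number of
nodes, and $|T|$ is at least the product of the numbers of holes, as required.

Suppose that a $j$-selection counts a node in a piece of layer $c$. By the definition of edges, $j$ lies in the set $L$ of its
state. By the definition of states, $j\in A_c$, and so $j\in A_{c'}$ for all $c'\le c$. The number of reached copies of this piece
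is at most the product of our bounds on reached holes over all earlier pieces. Multiply by the bound on counted nodes in one
copy. The result is $O(\tau2^{\tau\xi})$, where $\xi\le z_j$ is the left-hand side of~\eqref{eq:lp}. Summing over the pieces
bounds $N_j(T)$.

For the last claim, take $\tau=1$ and note that no fans are needed.
\end{proof}

\begin{lemma}\label{l:real}
There is a number $n_0$, depending only on $\GG$, with the following property. For every computable sequence
$(T_n)_{n\ge1}$ of non-empty $\GG$-trees there is an innermost DP problem whose dependency graph is exactly $\GG$, and whose
starting terms are terms $t_n$ of size $n+n_0$, such that the skeletons of derivation trees of $t_n$ are the prefixes of $T_n$.
\end{lemma}
\begin{proof}
Number the DPs $1,\dots,g$, and write $\overline k=\m s^k(0)$. Code positions by numbers, with $0$ for the root. For each DP
$\rho$ and $i\in[k_\rho]$ we define three computable functions. Suppose that $v$ codes a node of $T_n$ labelled $\rho$. From this
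node follow argument $i$, and then the maximal chain of auxiliary nodes. Let $\m{len}_{\rho,i}(n,v)$ be the length of the chain and
$\m{pos}_{\rho,i}(n,v)$ the position after it. Let $\m{lab}_{\rho,i}(n,v)$ be the DP at that position, or $0$ if there is none.
Put $\m{lab}_{\rho,i}(0,v)=v$, and let all other values be $0$.

Let $\RW$ contain an orthogonal constructor system that computes these functions on numerals under innermost rewriting, obtained
for instance by simulating register machines. Add the rule $\m{sel}_{\rho,i}(\overline{\rho'})\to\overline{\rho'}$ for each edge
$\rho\edge{i}\rho'$ between DPs. Let $\RS=\{\m{tick}(\m s(x))\to\m{tick}(x)\}$, unless $\GG$ prescribes $\RS=\varnothing$.
The DP $\rho$ is $\m f^\sharp(\overline\rho,x,v,y)\to\com(r_1,\dots,r_{k_\rho})$, strict or weak as prescribed, where
\[
 r_i=\m f^\sharp\bigl(\m{sel}_{\rho,i}(\m{lab}_{\rho,i}(x,v)),\ x,\ \m{pos}_{\rho,i}(x,v),\ \m{tick}(\m{len}_{\rho,i}(x,v))\bigr).
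\]
Let $\mathcal Q$ consist of all rules. Put $t_n=\m f^\sharp(\overline\rho,\overline n,\overline0,\overline{g-\rho})$, where $\rho$
labels the root of $T_n$. This term has size $n+g+5$.

In an instance of $r_i$, the first argument can become a numeral only by a rule for $\m{sel}_{\rho,i}$. So every edge of the
dependency graph is in $\GG$. Substituting $\overline0$ for $x$ and $\overline{\rho'}$ for $v$ shows that every edge
$\rho\edge{i}\rho'$ of $\GG$ occurs.

Now suppose that the DP for a node $v$ of $T_n$ has been applied. The arguments of its $i$-th call must be normalised before
another DP applies there. This takes exactly $\m{len}_{\rho,i}(n,v)$ steps with $\RS$. Afterwards exactly the next DP of $T_n$
is applicable, if there is one. By induction, the skeletons are the prefixes of $T_n$.
\end{proof}

\begin{theorem}[Optimality]\label{t:opt}
Let the graph $\GG$ and the slices $F_1,\dots,F_m$ be arbitrary.
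\begin{enumerate}
\item Let $d_1,\dots,d_m$ be positive rationals and $\delta=\Lambda(d)$. There is an innermost DP problem $\PP$ with dependency
 graph $\GG$ for which all judgements $\judge{\PP|F_j}{n^{d_j}}$ are valid, and
 \[
  \cc_\PP(n)=\Omega(n^\delta/\log^kn)\ \text{ for some $k$, if }\delta<\infty,\qquad
  \cc_\PP(n)\geq2^{\Omega(n^{d_{\min}})}\ \text{ if }\delta=\infty.
 \]
\item Let $\GG$ be linear and $\Lambda$ finite, and put $B(n)=2^{\Lambda(\log f_1(n),\dots,\log f_m(n))}$. Then
 $\judge{\PP}{B}$ follows from the judgements $\judge{\PP|F_j}{f_j}$. If the $f_j\colon\N\to\N$ are computable and
 non-decreasing, some innermost DP problem with dependency graph $\GG$ satisfies these premises and has complexity $\Theta(B)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) If $\delta<\infty$, Lemma~\ref{l:limit} provides a solution for $d$ of value $\delta$. Apply Lemma~\ref{l:lower} with
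$\tau=\log n-(\log\log n)/d_{\min}$, and note that $\tau2^{\tau d_j}\le n^{d_j}$. If $\delta=\infty$, apply it to a solution for $0$
of value $1$, with $\tau=n^{d_{\min}}$. In both cases there is an integer $C\ge1$ such that, for large $n$, some tree with at most
$2^{2^n}$ nodes and $N_j(T)\le Cn^{d_j}$ has $|T|$ as large as claimed. Choose $T_n$ by exhaustive search to maximise $|T|$ among the
non-empty $\GG$-trees within these limits; a one-node tree always qualifies. Lemmas~\ref{l:real} and~\ref{l:skel} give the problem.

(2) Here~\eqref{eq:lp} is a finite linear program for each route. By duality its value is a minimum of finitely many linear functions
of $z$. So adding a constant to all $z_j$ changes $\Lambda(z)$ by $O(1)$, and soundness follows from~\eqref{eq:general} with $\kappa=0$.

For the lower bound, fix one route for each of the finitely many programs. The last part of Lemma~\ref{l:lower} gives, with a uniform
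integer $C$, trees with $N_j(T)\le Cf_j(n+n_0)$ and $|T|\ge B(n+n_0)$. They have at most $C\prod_jf_j(n+n_0)^k$ nodes, for any integer
$k\ge\Lambda(1,\dots,1)$. Choose $T_n$ by exhaustive search as before.
\end{proof}

In particular, the bound $n^{3/2}$ of Example~\ref{e:three} cannot be improved. One might hope that the best bound is always
$\Theta(n^\delta)$. The problem $\PP_{\m M}$ refutes this, as it has $\delta=1$ and complexity $\Theta(n\log n)$. The next example shows
that the best bound can also lie below $n^\delta$, and need not have the form $n^\delta\log^kn$ for any real $k$.

\begin{example}
Let $\GG$ have the edges $\alpha\edge{1}\alpha$, $\alpha\edge{2}\beta$, $\beta\edge{1,2}\beta$, $\beta\edge{3}\gamma$ and
$\gamma\edge{1,2}\gamma$. Only $\gamma$ is strict, and $\RS=\varnothing$. Take the slices
\[
\begin{array}{c|ccc}
 &\alpha&\beta&\gamma\\\hline
 F_1&\{1,2\}&\{0,1\},\{0,2\}&\text{none}\\
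 F_2&\{1,2\}&\{1\},\{2\},\{3\}&\{0,1,2\}\\
 F_3&\{1\},\{2\}&\{1,2,3\}&\{0,1\},\{0,2\}
\end{array}
\]
We claim that the best bound that follows from three linear premises is $\Theta(n^2/\log\log n)$.

Let $N_j(T)\le n$ for all $j$. Adding at most two nodes on top, we may assume that the root is $\alpha$. Each $\alpha$-node $a$ carries a
binary tree of $\beta$-nodes, say of height $D_a$, counted in nodes. From it hang binary trees of $\gamma$-nodes, say of largest size $M_a$ and
total size $R_a$. The first two slices give $\sum_aD_a\le n$ and $\sum_aM_a\le n$. By the third, the heights of the $\gamma$-trees belonging to $a$
sum to at most $n$. A binary tree of size $M$ has height at least $\log(1+M)$, and $M/\log(1+M)$ is increasing. Hence, for $M_a\geq1$,
\[
 R_a\le2^{D_a}M_a\qquad\text{and}\qquad R_a\le nM_a/\log(1+M_a).
\]
The nodes $a$ with $D_a\le\frac12\log n$ contribute at most $n^{3/2}$ to $|T|=\sum_aR_a$. There are at most $2n/\log n$ other nodes $a$.
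Those with $M_a\le\sqrt{\log n}$ contribute at most $2n^2/\sqrt{\log n}$, and the rest at most $2n^2/\log\log n$.

Conversely, take $\Theta(n/\log n)$ nodes $\alpha$. Give each a complete $\beta$-tree of size $\Theta(n/\log\log n)$, and give each $\beta$-node a
complete $\gamma$-tree of size $\Theta(\log n)$. All $N_j$ are $O(n)$, and $|T|=\Theta(n^2/\log\log n)$. Lemmas~\ref{l:skel} and~\ref{l:real} prove the claim.
\end{example}

\subsection{Computing the Degree}

\begin{theorem}\label{t:comp}
Given $\GG$, slices and positive rational degrees $d$, it is decidable whether $\delta=\Lambda(d)$ is finite, and a finite $\delta$ can be
computed to any precision. If $\GG$ is binary, a finite $\delta$ is rational and can be computed exactly.
\end{theorem}
\begin{proof}
For binary $\GG$ each $\hv(q,p)$ is zero or a multiple of the vector of a pair. So $\delta$ is the maximum of finitely many rational linear programs.

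In general, by Lemma~\ref{l:limit} and scaling, $\delta=\infty$ exactly if some solution for $0$ has positive value. For $z=0$ the constraints
only force certain coordinates to vanish. They remain true if each $p$ with $H(p)>0$ is replaced by a pair within its support. This again leaves
finitely many rational linear programs.

Let $\delta<\infty$, and let $\eta>0$ be rational. We compute a finite set $E'_\CC$ of rational points such that each of them dominates a point of
$E_\CC$, and $x+(\eta,\dots,\eta)$ dominates a point of $\conv E'_\CC$ for every $x\in E_\CC$. By~\eqref{eq:vertex}, the points of pairs suffice for all
distributions within a computable distance of a point mass. On the remaining distributions $H$ is bounded away from $0$. Moreover, $H_j$ is computable with
a computable modulus of continuity. Indeed, mixing $x$ with the uniform vector shows that the restriction $x_i\ge\xi/|\In(q)|$ changes~\eqref{eq:Hj} by at most
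$-\log(1-\xi)$. So it suffices to add the points of a fine grid of distributions, with coordinates approximated from above.

Replace each cone by the one generated by $\{1\}\times E'_\CC$, and let $\delta'$ be the resulting bound, which linear programming computes. Then
$\delta'\le\delta$. Conversely, an optimal solution yields one of the same value over the new cones that exceeds each constraint by at most $\eta\delta$.
Scaling it gives $\delta'\ge\delta/(1+\eta\delta/d_{\min})$. For small $\eta$ we thus know that $\delta'\le\delta\le\delta'/(1-\eta\delta'/d_{\min})$.
\end{proof}

\subsection{Constant Bounds}

Finally we admit degrees $d_j=0$. Let $J=\{j:d_j=0\}$. An edge $q\edge{i}q'$ between states is \emph{metered} if $\{0,i\}$ is $j$-admissible at $q$ for
some $j\in J$ in the set $L$ of $q$. An argument of $q$ is \emph{free} if it starts a closed walk without metered edges. Define $\Lambda^J$ like $\Lambda$, but
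generate the cones only from distributions on free arguments and from pairs $\pi_{ab}$ with $b$ free. Note that $\Lambda^\varnothing=\Lambda$.

\begin{theorem}[Optimal Degree]\label{t:zero}
Let $d_1,\dots,d_m\ge0$ be rational. Then $\Lambda^J(d)$ is the infimum of all $\theta\ge0$ such that, for all DP problems with dependency graph $\GG$,
the judgement $\judge{\PP}{n^\theta}$ follows from the judgements $\judge{\PP|F_j}{n^{d_j}}$. Here $\inf\varnothing=\infty$.
\end{theorem}
\begin{proof}
Suppose that the premises hold for $\PP$. A path of a skeleton $T$ has at most $\sum_{j\in J}N_j(T)$ metered edges, and this is bounded by a constant $k$.
Extend the states by a counter in $\{0,\dots,k\}$ for the number of metered edges so far. The proof of Lemma~\ref{l:upper} applies unchanged to the extended
graph, whose inner arguments are the free arguments.

A solution over the extended graph yields a $\Lambda^J$-solution of the same value. To see this, merge all layers that lie over one component of $\Gamma$.
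Keep the exit, the loop and the number $y$ of the last of them, and add up their vectors $w$. For each of the other merged layers $c$ with a loop, add
$y_c\,\hv(q_c,\pi_{a_cb_c})$ as well. This is allowed, as $a_c$ is inner in $\Gamma$ and $b_c$ is free. Since $H_j(q_c,\pi_{a_cb_c})=[j\in V_c]$ for $j\in A_c$,
the constraints of a merged layer are those of its last part.

Lemma~\ref{l:limit} also holds for the new cones, since its proof uses only pairs of free arguments for distributions on free arguments, and the other
generators are finitely many. So if $\Lambda^J(d)$ is finite, then $\Lambda^J(d\log n+O(1))\le(\Lambda^J(d)+o(1))\log n$. Hence every $\theta>\Lambda^J(d)$ is sound.

Conversely, take a $\Lambda^J$-solution for $d$ of value $D$. We make two changes to the construction of Lemma~\ref{l:lower}. For distributions on free
arguments, build the fans from unmetered walks. For any other summand $t\,\hv(q,\pi_{ab})$, use $R$ successive combs of length $\lceil2^{\tau t/R}\rceil$ in place of
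the fan, where $R$ is a constant. Each comb has an unmetered loop starting with $b$ and holes at argument $a$, followed by a connector back to $q$. Together they
have at least $2^{\tau t}$ holes, of which a $j$-selection with $j\in A$ reaches $O(2^{\tau tH_j(q,\pi_{ab})})$. Each comb has $O(2^{\tau t/R})$ nodes. So
$N_j(T)=O(\tau2^{\tau(d_j+t^*/R)})$, where $t^*$ bounds the coefficients $t$.

Now let $j\in J\cap A_c$. By~\eqref{eq:lp}, $H_j$ vanishes on all non-zero summands up to layer $c$. In each of their fans and combs a $j$-selection therefore follows
a single path. As the walks of the fans and the loops of the combs are unmetered, it counts at most one node there. Again by~\eqref{eq:lp}, it reaches at most one hole in the
exit comb of an earlier layer, and counts at most one node in that of layer $c$. Thus $N_j(T)=O(1)$ for $j\in J$.

Given $\eta\in(0,1)$, take $\tau=(1-\eta)\log n$, and choose $R$ with $(1-\eta)(d_j+t^*/R)<d_j$ for all $j\notin J$. Then $N_j(T)=O(n^{d_j})$ for all $j$, and
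$|T|\ge n^{(1-\eta)D-o(1)}$. Exhaustive search and Lemma~\ref{l:real} turn these trees into a DP problem, as in Theorem~\ref{t:opt}. So no $\theta<D$ is sound.
\end{proof}

\section{Conclusion}

We have extended dependency graph decomposition to arbitrary families of slices and determined the optimal degree that polynomial bounds on them imply.
The product rule of Avanzini and Moser is one instance, and fractional covers and divide-and-conquer bounds are others.

Optimality is meant with respect to the information used. No processor that is sound for all DP problems, and sees only the dependency graph and the bounds on
the slices, can infer a smaller degree. A particular problem may of course be cheaper. We have not implemented the processors. The state graph can be exponential
in the number of slices, although Theorem~\ref{t:frac} needs only a small linear program. How a tool should choose its slices remains to be investigated.

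\end{document}
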